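\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cA}{{\cal A}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\ch}{{\rm ch}\,}
\newcommand{\ev}{{\rm ev}}
\newcommand{\coev}{{\rm coev}}
\newcommand{\id}{{\rm id}}
\newcommand{\qed}{\hspace{\fill}$\Box$\medskip}

\title{Fusion Rules and Face Models for Admissible Modules of Quantum Affine Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the $q$-vertex operators between admissible modules of any untwisted quantum affine algebra, for all finite-dimensional modules that are not in resonance with the level. The operators are counted by a Verlinde formula, satisfy inversion relations, and give elliptic restricted face models in every type. The proof shows that fusion with such a module is an exact functor on category $\cO$ above the critical level. In particular the level $-1/2$ vertex operators of $U_q(C_n^{(1)})$ are invertible, and the quantum current is bilinear in them.
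\end{abstract}

\section{Introduction}

The algebraic treatment of a solvable lattice model \cite{FR,JM} rests on three properties of the $q$-vertex operators $L(\la)\to L(\mu)\otimes V_z$. Their number is given by a fusion rule, they can be inverted, and their exchange relations close on a finite set of highest weights.

At positive integral level, Frenkel and Reshetikhin \cite{FR} obtained face weights as connection matrices of the $q$-KZ equation. When a suitable crystal base of $V$ is available, the operators can be counted by crystals \cite{DJO,SS}. Explicit restricted weights are known for the vector representations of classical type \cite{JMO}. Restricted models for all types and all Kirillov--Reshetikhin modules up to the level were proposed in \cite{BR,KNS}.

Much less is known for the admissible modules of Kac and Wakimoto \cite{KW}, whose level is fractional. Explicit fractional level face weights go back to \cite{FB,Na}. Jing and Koyama \cite{JK} bosonized the vertex operators of the four level $-1/2$ modules of $U_q(C_n^{(1)})$ and obtained embeddings $L(\mu_i)\to L(\mu_j)\otimes V_z$. They asked which models these operators describe, how the modules sit in the half-infinite tensor product of $V$, and how to recover the quantum affine algebra from the operators.

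Here we establish the three properties for every untwisted type and every admissible level, provided that $V$ is \emph{non-resonant}. This is a condition on the poles of its $R$-matrices. When $k+h^\vee=P/u$ with $u$ prime to the lacing number, it holds for all Kirillov--Reshetikhin modules in the range expected at the integral level $P-h^\vee$. It also holds in the case of \cite{JK}. There the embeddings turn out to be isomorphisms, and they satisfy the exchange and inversion relations of the $C_n^{(1)}$ vertex model. The quantum current is then bilinear in the vertex operators, as in the classical construction of \cite{FF} and the level one formulas of \cite{Mi,Di}.

All of this is deduced from one statement: fusion with a non-resonant module is exact on the whole of category $\cO$. For affine Lie algebras the analogous vanishing and rigidity theorems are difficult; see \cite{T,KL} and, at admissible level, \cite{CHY,MY,KZ}. We borrow from \cite{KL} the plan of deriving exactness from duality. The action of finite-dimensional modules on highest weight categories of quantum affine algebras was studied in \cite{KS,EM}. The new point is the following. For $q\ne1$, the position at which $V$ and $V^*$ pair is joined to the asymptotic zone by steps of a difference equation, and non-resonance makes every step invertible. The coevaluation map therefore factors through two vertex operators. Neither crystals nor free fields are needed.

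The results have some limits. Products of vertex operators are understood by analytic continuation. The statements on admissible modules assume that $q$ is transcendental, because we quote their characters from \cite{EK}. We make no claim about thermodynamic limits, and we do not give a presentation of the $q$-Weyl algebra of \cite{JK}.

Section 2 recalls the algebras and modules, and Section 3 states the results. Section 4 analyses products of vertex operators. Section 5 proves exactness and draws the consequences.

\section{Quantum affine algebras and admissible modules}

\subsection{Quantum affine algebras}

Let $\mathfrak g$ be a simple Lie algebra and $\widehat{\mathfrak g}$ its untwisted affinization, with simple roots $\alpha_0,\dots,\alpha_n$ and null root $\delta$. Short roots have square length $2$. Put
\[ d_i=(\alpha_i,\alpha_i)/2,\qquad r=d_0,\qquad m=rh^\vee. \]
The finite part of an affine weight $\la$ is written $\bar\la$.

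Fix $0<q<1$. Let $U$ be the quantum affine algebra with generators $e_i,f_i,t_i^{\pm1}$ and $q_i=q^{d_i}$, without degree operator. The comultiplication is
\[ \Delta(e_i)=e_i\otimes1+t_i\otimes e_i,\quad \Delta(f_i)=f_i\otimes t_i^{-1}+1\otimes f_i,\quad \Delta(t_i)=t_i\otimes t_i. \]
We write $U^\pm$, $U^{\ge0}$, $U^{\le0}$ for the usual subalgebras and $S$ for the antipode. We also fix a real level $k>-h^\vee$ and set
\[ \kappa=r(k+h^\vee),\qquad \gamma=q^{rk},\qquad p=q^{2\kappa}=\gamma^2q^{2m}. \]
Thus $0<p<1$.

\subsection{Finite-dimensional modules}

Finite-dimensional modules are of type 1. The module $V_z$ is obtained from $V$ by $e_0\mapsto ze_0$, $f_0\mapsto z^{-1}f_0$. The duals $V^*$ and $V^\vee$ are defined by $S$ and $S^{-1}$. There are homomorphisms $\ev:V^*\otimes V\to\C$ and $\coev:\C\to V\otimes V^*$, and
\[ V^{**}\cong V_{q^{-2m}},\qquad V^{\vee\vee}\cong V_{q^{2m}}. \]
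We write $V^{*i}$, $i\in\Z$, for the iterated duals, so that $V^{*(-1)}=V^\vee$.

We take the universal $R$-matrix with the $f_i$ in its first factor and the $e_i$ in its second. On $V\otimes W_z$ it acts by a power series $R_{V,W}(z)$ with invertible constant term. This series converges near $0$ and extends meromorphically to $\C$ \cite{KS,EM}. Composing with the flip gives an intertwiner
\[ c_{V,W}(z):V\otimes W_z\to W_z\otimes V. \]
The maps $c$ are natural and satisfy the hexagon identities. Moreover \cite{FR},
\begin{equation}\label{cross}
R_{V^*,W}(z)=\bigl(R_{V,W}(z)^{-1}\bigr)^{t_1},\qquad R_{V^*,W^*}(z)=R_{V,W}(z)^{t}.
\end{equation}
For simple $V$ and $W$, the map $c_{V,W}(z)$ is a scalar multiple of the rational intertwiner $\check R_{V,W}(z)$ normalized on highest weight vectors. The $\check R$ satisfy the Yang--Baxter equation and $\check R_{W,V}(1/z)\check R_{V,W}(z)=1$.

\subsection{Category $\cO$}

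Fix a coset $X$ of the weight lattice of $\mathfrak g$ in the space of real weights. We consider weight modules of level $k$ whose finite weights lie in $X$. A vector is \emph{smooth} if all sufficiently long monomials in the $e_i$ kill it, and a module is smooth if all its vectors are.

The quantum Casimir operator \cite[Ch.~6]{Lu} is locally finite on a smooth module. Its generalized eigenspaces give a canonical grading, with degree operator $D$, which is preserved by all homomorphisms. The generator $e_0$ lowers the degree by one, $f_0$ raises it by one, and the other generators preserve it. A highest weight vector of finite weight $\bar\la$, in any subquotient, has degree $\lfloor|\bar\la+\bar\rho|^2/2\kappa\rfloor$.

A vector of finite weight $\bar\eta$ and degree $j$ is given the affine weight $\eta=\bar\eta+k\Lambda_0-j\delta$. The possible highest weights then form a set $\Lambda$ in bijection with $X$. Degrees are non-negative, and each weight lies below only finitely many elements of $\Lambda$.

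Let $\cO$ be the category of smooth modules with finite-dimensional affine weight spaces. For $\la\in\Lambda$ it contains the Verma module $M(\la)$, its dual $\nabla(\la)$, and the simple module $L(\la)$. We use two standard facts \cite{DGK,RW}.
\begin{itemize}
\item[(O1)] For each weight $\eta$ there is a module $P^\eta\in\cO$ with a finite Verma flag such that $\Hom(P^\eta,N)=N_\eta$ for all smooth $N$. The multiplicity of $M(\la)$ in the flag is $\dim M(\la)_\eta$.
\item[(O2)] Let $F\subset\Lambda$ be finite. Each $N\in\cO$ has a finite filtration in which every layer is simple or has no subquotient $L(\xi)$ with $\xi\in F$.
\end{itemize}

Let $\widehat N$ be the product of the graded pieces of $N$. For $M,N\in\cO$ and finite-dimensional $W$, the universal $R$-matrix gives isomorphisms, the $L$-operators \cite{FR},
\begin{equation}\label{Lop}
c_{W,M}:W\otimes M\to M\otimes W_{1/\gamma},\qquad
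c_{N,W}:\widehat N\otimes W\to W_{1/\gamma}\otimes\widehat N .
\end{equation}
The first map and its inverse act on $M$ through $U^{\ge0}$. The second map and its inverse act on $\widehat N$ through $U^{\le0}$. Hence all the sums involved make sense.

\subsection{Admissible modules}

Call a real root $\alpha$ integral if $\langle\la+\rho,\alpha^\vee\rangle\in\Z$ for $\la\in\Lambda$. This does not depend on $\la$. Let $\cal W$ be the group generated by the reflections in the integral roots. It acts on $\Lambda$ by $w\cdot\la=w(\la+\rho)-\rho$.

Suppose that the integral roots span the rational root space of $\widehat{\mathfrak g}$. The \emph{admissible} weights in $\Lambda$ are those with $\langle\la+\rho,\alpha^\vee\rangle>0$ for all positive integral $\alpha$. They are rational and form a finite set $\cA$. Every regular $\cal W$-orbit in $\Lambda$ meets $\cA$ exactly once.

For transcendental $q$, the simple modules with rational highest weights have their classical characters \cite{EK}. By \cite{KK}, the composition factors of $M(\la)$ then have highest weights in ${\cal W}\cdot\la$. By \cite{KW},
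\begin{equation}\label{KWf}
\ch L(\mu)=\sum_{w\in\cal W}\varepsilon(w)\,\ch M(w\cdot\mu)\qquad(\mu\in\cA).
\end{equation}

\section{$q$-vertex operators and the main results}

\subsection{$q$-vertex operators}

\begin{definition}
For $M,N\in\cO$ and finite-dimensional $V$, the space of vertex operators is
\[ B(M,N;V)=\Hom_U(M,\widehat N\otimes V). \]
We let $T_VN$ be the submodule of $\widehat N\otimes V$ spanned by its smooth weight vectors.
\end{definition}

For $\Phi\in B(M,N;V)$, the operator $\Phi(z)=(z^D\otimes1)\Phi z^{-D}$ belongs to $B(M,N;V_z)$. When $M$ and $N$ are simple, these are the type I $q$-vertex operators. The product $(\Phi(z_1)\otimes1)\Psi(z_2)$ is written $\Phi(z_1)\Psi(z_2)$. Its matrix elements are Laurent series in $z_2/z_1$, up to a power of $z_1$. If they all continue analytically to $z_1=z_2=1$, the value there is a vertex operator, which we denote by $\Phi\star\Psi$.

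\begin{definition}
The module $V$ is \emph{non-resonant} if $R_{V,V}(z)$, $R_{V,V^*}(z)$ and $R_{V^*,V}(z)$ are regular and invertible at $z=p^j$ for all $j\ge1$.
\end{definition}

By the hexagon identities, tensor powers of a non-resonant module are non-resonant. Let $W^{(a)}_s$ be a Kirillov--Reshetikhin module for the node $a$ and of length $s$.

\begin{prop}\label{crit}
1) Let $\kappa$ be rational with numerator $\kappa_0$. Then $W_s^{(a)}$ is non-resonant if $d_a(s-1)<\kappa_0-m$. If $k+h^\vee=P/u$ in lowest terms and $u$ is prime to $r$, this condition reads
\[ s\le (r/d_a)(P-h^\vee). \]
2) For $n\ge2$, the vector representation of $U_q(C_n^{(1)})$ is non-resonant at level $-1/2$.
\end{prop}

\subsection{Fusion rules and inversion relations}

\begin{theorem}\label{exact}
Let $V$ be non-resonant. Then $T_V$ is an exact functor $\cO\to\cO$. If $\ch N=\sum_\mu c_\mu\,\ch M(\mu)$, then
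\[ \ch T_VN=\sum_{\mu,\la\in\Lambda}c_\mu\,\dim V_{\bar\la-\bar\mu}\;\ch M(\la), \]
where $V_{\bar\la-\bar\mu}$ is a weight space of $V$.
\end{theorem}

This holds for all $0<q<1$ and all $k>-h^\vee$. In the rest of this section $q$ is transcendental, and $k$ and $X$ are as in Section 2.4.

\begin{theorem}\label{adm}
Let $V\ne0$ be non-resonant, let $\mu\in\cA$, and put $L=L(\mu)$.

1) $T_VL$ is a nonzero finite direct sum of admissible simple modules. For $\la\in\cA$,
\begin{equation}\label{verlinde}
\dim B(L(\la),L(\mu);V)=\sum_{w\in\cal W}\varepsilon(w)\dim V_{\bar\la-\overline{w\cdot\mu}} .
\end{equation}

2) Write $T_VL=\bigoplus_aL(\la_a)$, and let $\Phi_a\in B(L(\la_a),L;V)$ be the inclusions. There are unique operators $\Phi^a\in B(L,L(\la_a);V^*)$ such that
\begin{equation}\label{inv}
\sum_a\Phi_a\star\Phi^a=\id\otimes\coev,\qquad (1\otimes\ev)(\Phi^a\star\Phi_b)=\delta_{ab}\,\id .
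\end{equation}

3) Let ${\cal L}:L\otimes V^\vee\to\widehat L\otimes(V^\vee)_{\gamma^2}$ be the composite of the inverses of the two $L$-operators (\ref{Lop}). This is the quantum current of \cite{RS}. Regard it as an element of $B(L,L;V^*_p\otimes V)$. Then there are nonzero constants $C_a$ such that
\begin{equation}\label{current}
{\cal L}=c_{V,V^*}(p)\sum_aC_a\,\Phi_a(1)\Phi^a(p).
\end{equation}
\end{theorem}

The relations (\ref{inv}) say that $(\Phi_a)$ is an isomorphism $\bigoplus_aL(\la_a)\cong L(\mu)\otimes V$, compositions being defined by analytic continuation. The hypothesis on $V$ cannot be dropped. For $\mathfrak{sl}_2$ at integral level $k$ and $s=k+2$, the right side of (\ref{verlinde}) takes the value $-1$.

\subsection{Face models}

Choose bases of the spaces $B(L(\la),L(\mu);V)$ for $\la,\mu\in\cA$. We regard their elements as the edges of a finite graph on $\cA$, whose adjacency matrix is (\ref{verlinde}).

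\begin{theorem}\label{face}
Let $V$ and $W$ be simple and non-resonant. There are unique meromorphic functions ${\bf W}_{ab}^{b'a'}(x)$ on $\C^\times$ such that
\begin{equation}\label{exch}
\check R_{V,W}(z_2/z_1)\,\Phi_a(z_1)\Psi_b(z_2)=\sum_{b',a'}{\bf W}_{ab}^{b'a'}(z_2/z_1)\,\Psi_{b'}(z_2)\Phi_{a'}(z_1).
\end{equation}
Here $a,a'$ are $V$-edges, $b,b'$ are $W$-edges, and the sum is over the two-step paths in $\cA$ with the same ends as $(a,b)$.

These weights satisfy the face Yang--Baxter equation for any three such modules, and ${\bf W}_{W,V}(1/x){\bf W}_{V,W}(x)=1$. The ratio of any two nonzero weights is a quotient of theta functions of nome $p$.
\end{theorem}

At a positive integral level $k$, Proposition \ref{crit} covers $1\le s\le(r/d_a)k$. This is the range of the restricted models in \cite{BR,KNS}, and (\ref{verlinde}) is then the Kac--Walton form of the Verlinde rule. Taking $\mu=k\Lambda_0$ shows that the class of $W_s^{(a)}$ in the fusion ring is a nonzero sum of simple classes. So its quantum dimension is positive in every type, as predicted in \cite{KNS}. See \cite{Le} for the classical types.

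\subsection{The level $-1/2$ modules of $U_q(C_n^{(1)})$}

Let $n\ge2$ and let $V$ be the vector representation. As in \cite{JK}, put (modulo $\delta$)
\[ \mu_1=-\tfrac12\Lambda_0,\quad \mu_2=-\tfrac32\Lambda_0+\Lambda_1,\quad \mu_3=-\tfrac12\Lambda_n,\quad \mu_4=-\tfrac32\Lambda_n+\Lambda_{n-1}. \]
The parameter $q$ of \cite{JK} is our $q^2$. Let $\sigma$ exchange $\mu_1$ with $\mu_2$ and $\mu_3$ with $\mu_4$.

\begin{cor}\label{Cn}
For each $i$ we have $T_VL(\mu_i)\cong L(\sigma\mu_i)$. For every $N\ge1$, the $N$-fold product of the vertex operators is an isomorphism
\[ L(\sigma^N\mu_i)\cong L(\mu_i)\otimes V^{\otimes N} \]
in the sense of (\ref{inv}). The sums in (\ref{current}) and (\ref{exch}) have a single term. Thus the quantum current is bilinear in the vertex operators, and their exchange matrix is a scalar multiple of the $R$-matrix of the $C_n^{(1)}$ vertex model.
\end{cor}

The proofs occupy Sections 4 and 5.

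\section{Analysis of products of vertex operators}

\subsection{Finiteness}

Put $K=\C((x))$.

\begin{lemma}\label{fin}
Let $M\in\cO$ be finitely generated and $N\in\cO$.

1) $B(M,N;W)$ is finite-dimensional. There is a finite set $F\subset\Lambda$, depending only on $M$ and $W$, such that $B(M,N;W)=0$ if $N$ has no subquotient $L(\xi)$ with $\xi\in F$.

2) Let $B_K$ be the space of intertwiners $M\to(\widehat N\otimes V\otimes W_x)((x))$. Then $\dim B(M,N;V\otimes W_x)=\dim_KB_K$ for all but finitely many $x\in\C^\times$.

3) If $L$ is simple, then $B(Q,L;W)$ is finite-dimensional for every $Q\in\cO$.
\end{lemma}
{\it Proof.} Let $M^0$ be a finite-dimensional $U^{\ge0}$-stable subspace that generates $M$. For $\Phi\in B(M,N;W)$, let $\Phi_\eta:M^0\to N_\eta\otimes W$ be its components. Only finitely many $\bar\eta$ can occur. Let $F$ be the set of elements of $\Lambda$ with these finite parts. The intertwining relation gives
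\[ (e_i\otimes1)\Phi_\eta(v)=\Phi_{\eta+\alpha_i}(e_iv)-(t_i\otimes e_i)\Phi_{\eta+\alpha_i}(v). \]
If $\eta\notin F$, then $N_\eta$ contains no singular vector, so $\Phi_\eta$ is a fixed linear function of the $\Phi_{\eta+\alpha_i}$. Hence $\Phi$ is determined by the $\Phi_\eta$ with $\eta\in F$. A nonzero component of maximal weight takes values in singular vectors. This proves 1).

For $V\otimes W_x$ these linear functions are polynomial in $x$. So $B(M,N;V\otimes W_x)$ is the solution space of a linear system over $\C[x^{\pm1}]$ in finitely many unknowns, and finitely many of the equations suffice. A solution over $K$ has components on $M^0$ whose orders in $x$ are bounded below. The solutions over $K$ therefore form $B_K$, and 2) follows.

For 3), let $L=L(\mu)$. An operator $\Phi$ is determined by its component along the highest weight line of $L$, which is a $U^{\le0}$-linear map $Q\to\C_\mu\otimes W$. This map is determined by its values on a graded complement of $\sum_if_iQ$. The weights of the complement lie in $\Lambda$, and only finitely many of them have finite part in $\bar\mu+{\rm wt}\,W$. \qed

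The image of a smooth module is smooth, so
\begin{equation}\label{adj}
\Hom(M,T_VN)=B(M,N;V)\qquad(M\in\cO).
\end{equation}
By (O1) and Lemma \ref{fin}, $T_VN$ has finite-dimensional weight spaces. Thus $T_V$ is a functor $\cO\to\cO$, and it is clearly left exact. We write $s_N\in B(T_VN,N;V)$ for the inclusion.

Each homogeneous component of a homomorphism $M\to\widehat N$ is a homomorphism $M\to N$, and so it preserves $D$. Therefore
\begin{equation}\label{triv}
B(M,N;\C)=\Hom(M,N).
\end{equation}

\subsection{The difference equations}

We need the $q$-KZ equations of \cite{FR} for arbitrary objects of $\cO$. Let $A$ and $W$ be finite-dimensional, and put $Y=(W^\vee)_\gamma$. We transform $\psi\in B(M,N;A\otimes W)$ in four steps.
\begin{enumerate}
\item Regard $\psi$ as a map $\psi^\flat:M\otimes W^\vee\to\widehat N\otimes A$.
\item Precompose with $c_{Y,M}:Y\otimes M\to M\otimes W^\vee$.
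\item Regard the result as a map $M\to Y^\vee\otimes\widehat N\otimes A$. Here $Y^\vee\cong W_{p/\gamma}$.
\item Compose with $c_{N,W_p}^{-1}:W_{p/\gamma}\otimes\widehat N\to\widehat N\otimes W_p$.
\end{enumerate}
Each step is invertible, so we obtain a bijection
\[ B(M,N;A\otimes W)\to B(M,N;W_p\otimes A),\qquad\psi\mapsto\psi^\natural. \]
For $A=\C$ it defines an invertible operator $C$ on $B(M,N;W)$ by $\Psi(z)^\natural=(C\Psi)(pz)$.

\begin{lemma}
For $\Phi\in B(Q,N;V)$ and $\Psi\in B(M,Q;W)$, the following identities of formal series in $z_2/z_1$ hold:
\begin{align}
\bigl(\Phi(z_1)\Psi(z_2)\bigr)^\natural&=c_{V,W}(pz_2/z_1)\,\Phi(z_1)(C\Psi)(pz_2),\label{kz1}\\
\bigl(c_{V,W}(z_2/z_1)\,\Phi(z_1)\Psi(z_2)\bigr)^\natural&=(C\Phi)(pz_1)\Psi(z_2).\label{kz2}
\end{align}
They remain true if $\Phi$ in (\ref{kz1}), or $\Psi$ in (\ref{kz2}), is itself a product of vertex operators.
\end{lemma}
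{\it Proof.} We suppress the spectral parameters. In (\ref{kz1}), steps 1--3 commute with $\Phi$, and they turn $\Psi$ into $c_{Q,W_p}\Psi^\natural$. By naturality and the hexagon identity,
\[ (1\otimes\Phi)c_{Q,W_p}=(c_{N,W_p}\otimes1)(1\otimes c_{V,W_p})(\Phi\otimes1). \]
Step 4 now gives (\ref{kz1}).

For (\ref{kz2}), put $\psi=c_{V,W}\Phi\Psi$ and $Y=(V^\vee)_\gamma$. Naturality of $c$ with respect to $V\otimes V^\vee\to\C$ gives
\[ \psi^\flat=(\Phi^\flat\otimes1)(1\otimes c_{V^\vee,W}^{-1})(\Psi\otimes1). \]
Naturality with respect to $\Psi$ gives
\[ (\Psi\otimes1)c_{Y,M}=(1\otimes c_{V^\vee,W})(c_{Y,Q}\otimes1)(1\otimes\Psi). \]
Hence $\psi^\flat c_{Y,M}=(\Phi^\flat c_{Y,Q}\otimes1)(1\otimes\Psi)$, and steps 3 and 4 give (\ref{kz2}).

In both computations the $e_i$ act on $W_{z_2}$, so each power of $z_2/z_1$ receives finitely many contributions. Only the intertwining property of the passive operator was used, so that operator may be a product. \qed

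\begin{prop}\label{anal}
Let $l=2$ or $3$, and let $\Phi_a\in B(M_a,M_{a-1};V_a)$ for $1\le a\le l$. Assume that $M_l$ is finitely generated. If $l=3$, assume also that $M_2$ is finitely generated and $M_0$ is simple. Put $x_a=z_{a+1}/z_a$ and
\[ G(x)=z_1^{-D}\Phi_1(z_1)\cdots\Phi_l(z_l)z_l^D=\Phi_1x_1^D\Phi_2\cdots x_{l-1}^D\Phi_l . \]

1) Each matrix element of $G$ converges near $0$ and extends meromorphically to $\C^{l-1}$. It is holomorphic at every point where the matrices $R_{V_a,V_b}(p^jz_b/z_a)$, for $a<b$ and $j\ge1$, are all regular.

2) If $l=3$ and $(1,1)$ is such a point, then $(\Phi_1\star\Phi_2)\star\Phi_3=\Phi_1\star(\Phi_2\star\Phi_3)$.
\end{prop}
{\it Proof.} Restrict $G$ to a finite-dimensional graded $U^{\ge0}$-submodule of $M_l$, and project it to a finite-dimensional graded $U^{\le0}$-quotient of $M_0$. Every matrix element is obtained in this way. Regard the result as a linear function of $\Phi_l$, and also of $\Phi_1$ if $l=3$. By Lemma \ref{fin} it is a power series with values in a finite-dimensional space.

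The operation $\natural$ and its inverse act on this space. Because of the factors $z_1^{-D}$ and $z_l^D$, they act by matrices that are polynomial in $z_l/z_1$.

Apply (\ref{kz1}) to the last operator and, if $l=3$, apply (\ref{kz2}) to the first. For each $a$ we obtain
\begin{equation}\label{sys}
G(x)=A_a(x)\,G(\dots,px_a,\dots).
\end{equation}
The matrix $A_a$ is a product of polynomial matrices and of the $R_{V_b,V_c}(pz_c/z_b)$ with $b\le a<c$. Combining these equations gives $G(x)=A(x)G(px)$, with $A$ holomorphic near $0$.

Let $g_j$ be the supremum norm of the degree $j$ part of $G$ on a small polydisc. Then $g_j\le c\sum_{i\le j}p^ig_i$ for a constant $c$. Since $\sum p^i<\infty$, the $g_j$ are bounded. So $G$ converges near $0$, and iterating (\ref{sys}) proves 1).

For 2), note that $G$ is holomorphic near $(1,0)$, $(0,1)$ and $(1,1)$. Each coefficient of $G$ with respect to $x_2$ is a finite sum of matrix elements of $\Phi_1x_1^D\Phi_2$. Hence $G(1,x_2)=(\Phi_1\star\Phi_2)x_2^D\Phi_3$. In the same way $G(x_1,1)=\Phi_1x_1^D(\Phi_2\star\Phi_3)$. Both sides of 2) therefore equal $G(1,1)$. \qed

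\subsection{Factorization}

\begin{prop}\label{fact}
Let $M\in\cO$ be finitely generated and $N\in\cO$. Suppose that $R_{V,W}(p^j)$ is regular and invertible for all $j\ge1$. Then
\[ B(M,T_VN;W)\to B(M,N;V\otimes W),\qquad u\mapsto s_N\star u, \]
is a bijection.
\end{prop}
{\it Proof.} Put $T=T_VN$, $B=B(M,T;W)$ and $J(x)u=s_N\,u(x)$. We first show that $J:B\otimes K\to B_K$ is bijective.

Suppose that $\sum_jx^jJ(x)u_j=0$. Since $s_N$ is injective, $\sum_jx^ju_j(x)=0$. For a given vector of $M$ and a given power of $x$, the terms of this sum have different degrees in $T$. Hence all $u_j$ vanish, and $J$ is injective.

Now let $\Psi\in B_K$, and let $v\in M$ be a weight vector. For $a\in U^+$ we have
\[ (a\otimes1)\Psi(v)=\sum(1\otimes S^{-1}(a_{(2)}))\Psi(a_{(1)}v), \]
where $a\otimes1$ acts on the factor $\widehat N\otimes V$. Only the $a_{(1)}$ of bounded height contribute. Elements $a_{(2)}$ of large height act on $W_x$ by zero or by a high power of $x$. So every coefficient of $\Psi(v)$ lies in $T\otimes W$.

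Splitting $\Psi$ into homogeneous parts, we get $\Psi=\sum_jx^jJ(x)u_j$ with $u_j\in B$. By the proof of Lemma \ref{fin}, a nonzero $u_j$ has a nonzero component of bounded degree on $M^0$. Hence $u_j=0$ for $j\ll0$, and $J$ is surjective.

Next we give $x$ numerical values. By Proposition \ref{anal}, $J(x)$ is defined at $x=p^j$ for all $j\ge0$. Some maximal minor of $J(x)$ is a nonzero convergent Laurent series, so $J(p^j)$ is injective for large $j$. By Lemma \ref{fin}, its target has dimension $\dim_KB_K=\dim B$ for large $j$. Thus $J(p^j)$ is bijective for large $j$.

Finally, (\ref{kz1}) reads
\[ (J(p^{j-1})u)^\natural=c_{V,W}(p^j)\,J(p^j)\,Cu. \]
The maps $\natural$, $C$ and $c_{V,W}(p^j)$ are invertible for all $j\ge1$. Descending from large $j$, we see that $J(1)$ is bijective. \qed

\subsection{Resonances}

{\it Proof of Proposition \ref{crit}.} Let $W$ be simple and put $A_i(z)=R_{W^{*i},W}(z)$. We claim that $A_i(z)$ is regular and invertible at $z$ if $W^{*j}\otimes W_z$ is simple for all $j\ge i$.

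The matrix $A_{j+2}(z)$ is conjugate to $A_j(q^{2m}z)$, so $A_j(z)$ is regular and invertible for large $j$. By (\ref{cross}), $A_j^{-1}=A_{j+1}^{t_1}$. If $A_{j+1}(z)$ is regular and invertible, then $A_j^{-1}$ is regular and nonzero at $z$. It gives an intertwiner onto the simple module $W^{*j}\otimes W_z$, so it is invertible. The claim follows by descending induction.

The matrices $R_{W^*,W}$, $R_{W,W}$ and $R_{W,W^*}$ are $A_1$, $A_0$ and $A_{-1}^t$. So it is enough to locate the $z$ for which $W^{*j}\otimes W_z$ is reducible for some $j\ge-1$.

1) Let $W$ be fundamental. Then $W^{*j}$ is fundamental, with spectral parameter shifted by $q^{-jm}$. A tensor product of two fundamental modules can be reducible only if the ratio of their parameters is $q^l$ with $l\in\Z$ and $|l|\le m$ \cite[Theorem 6.7]{FM}. So $W^{*j}\otimes W_z$ is simple unless $z=q^l$ with $l\le m-jm\le2m$.

Moreover $l$ is even. Indeed, the nodes can be given parities so that the $q$-characters of all the $W^{*j}$ involve only variables $Y_{b,q^i}$ in which $i$ has the parity of $b$ (cf. \cite{HL}). For odd $l$ the two factors then involve disjoint sets of variables, and their product is simple.

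Up to a shift, $W_s^{(a)}$ is a subquotient of $W\otimes W_{q_a^2}\otimes\cdots\otimes W_{q_a^{2s-2}}$ for a fundamental $W$. By the hexagon identities, its three $R$-matrices are regular and invertible except possibly at $z=q^{2l}$ with $l\in\Z$ and $l\le m+d_a(s-1)$. If $p^j=q^{2\kappa j}$ has the form $q^{2l}$, then $l\ge\kappa_0$. This proves the first assertion. When $u$ is prime to $r$ we have $\kappa_0=rP$, which gives the second.

2) Here $m=2n+2$, $p=q^{2m-2}$ and $V^*\cong V_{q^{-m}}$. The module $V\otimes V_z$ is reducible only for $z=q^{\pm2}$ and $z=q^{\pm m}$ \cite{AK}. For $j\ge-1$, reducibility of $V^{*j}\otimes V_z$ therefore forces $z=q^l$ with $l\le m+2$ or $l=2m$. Since $m\ge6$, no positive multiple of $2m-2$ has this form. \qed

\section{Proof of the exactness of $T_V$}

In this section $V$ is non-resonant. By Proposition \ref{fact}, each finitely generated $N\in\cO$ has a unique operator $u_N\in B(N,T_VN;V^*)$ with
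\begin{equation}\label{unit}
s_N\star u_N=\id\otimes\coev .
\end{equation}

\begin{lemma}\label{zig}
Let $L$ be simple, $M$ finitely generated and $\phi\in B(M,L;V)$. Then
\[ f=(1\otimes\ev)(u_L\star\phi) \]
is a homomorphism $M\to T_VL$, and $s_Lf=\phi$.
\end{lemma}
{\it Proof.} The first assertion follows from (\ref{triv}). The modules attached to $s_L$, $u_L$ and $\phi$ are $V$, $V^*$ and $V$, so Proposition \ref{anal} applies. It gives
\[ s_L\star(u_L\star\phi)=(\id\otimes\coev)\star\phi \]
as maps $M\to\widehat L\otimes V\otimes V^*\otimes V$. Apply $\ev$ to the last two factors. The right side becomes $\phi$, because $(1\otimes\ev)(\coev\otimes1)=\id_V$. The left side becomes $s_L\star f$, which is $s_Lf$ because $f$ preserves the degree. \qed

\begin{lemma}\label{onto}
If $\pi:N\to L$ is a surjection onto a simple module, then $T_V\pi$ is surjective.
\end{lemma}
{\it Proof.} Replacing $N$ by a submodule, we may assume that it is finitely generated. The operators $u_L\pi$ and $(T_V\pi\otimes1)u_N$ lie in $B(N,T_VL;V^*)$. By (\ref{unit}), the map $s_L\star(\cdot)$ sends both of them to $\pi\otimes\coev$. They are therefore equal, by Proposition \ref{fact}.

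Hence $u_L$ takes values in $\widehat Q\otimes V^*$, where $Q$ is the image of $T_V\pi$. Let $M$ be a finitely generated submodule of $T_VL$, and apply Lemma \ref{zig} to $\phi=s_L|_M$. The homomorphism $f$ takes values in $Q$. It is also the inclusion of $M$, since $s_L$ is injective. So $Q=T_VL$. \qed

\noindent{\it Proof of Theorem \ref{exact}.} Fix a weight $\eta$ and put
\[ b(N)=\dim(T_VN)_\eta=\dim B(P^\eta,N;V). \]
Let $F$ be the finite set attached to $P^\eta$ in Lemma \ref{fin}.

Consider an exact sequence $0\to N'\to N\to N''\to0$. If $N''$ is simple, then $b(N)=b(N')+b(N'')$ by left exactness and Lemma \ref{onto}. If $N''$ has no subquotient $L(\xi)$ with $\xi\in F$, the same equality holds because $b(N'')=0$. By (O2),
\begin{equation}\label{add}
b(N)=\sum_{\xi\in F}[N:L(\xi)]\,b(L(\xi))\qquad(N\in\cO).
\end{equation}
So $b$ is additive on all short exact sequences. Since $T_V$ is left exact and $\eta$ is arbitrary, $T_V$ is exact.

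The module $\nabla(\mu)$ is coinduced from $U^{\le0}$, and $P^\eta$ is free over $U^-$. By (O1),
\[ b(\nabla(\mu))=\dim\Hom_{U^{\le0}}(P^\eta,\C_\mu\otimes V)=\sum_\la\dim M(\la)_\eta\,\dim V_{\bar\la-\bar\mu}. \]
By (\ref{add}), $b(N)=\sum_\mu c_\mu\,b(\nabla(\mu))$, and this sum is finite. This is the character formula. \qed

\noindent{\it Proof of Theorem \ref{adm}.} 1) Denote the right side of (\ref{verlinde}) by $\nu(\la)$, for any $\la\in\Lambda$. By Theorem \ref{exact} and (\ref{KWf}),
\[ \ch T_VL=\sum_{\la\in\Lambda}\nu(\la)\,\ch M(\la). \]
The weight multiplicities of $V$ are Weyl group invariant, so $\nu(w\cdot\la)=\varepsilon(w)\nu(\la)$ for $w\in\cal W$. Hence $\nu$ vanishes on singular orbits. Applying (\ref{KWf}) again, we get
\[ \ch T_VL=\sum_{\la\in\cA}\nu(\la)\,\ch L(\la). \]

There are no nonsplit extensions between admissible simple modules. Such an extension, or its dual, would be a highest weight module with two admissible composition factors, whereas an orbit meets $\cA$ only once. So $T_VL$ is semisimple, and (\ref{verlinde}) follows from (\ref{adj}). It is nonzero by (\ref{unit}).

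2) Let the $\Phi^a$ be the components of $u_L$. The first relation and the uniqueness are (\ref{unit}). The second relation is Lemma \ref{zig} with $\phi=\Phi_b$.

3) Take $\psi=\id\otimes\coev$. Then $\psi^\flat$ is the identity of $L\otimes V$, and the four steps of Section 4.2 give $\psi^\natural={\cal L}$.

An operator between simple modules is determined by its highest-to-highest matrix element, which lies in a single weight space of the finite-dimensional module. On this matrix element only the Cartan factors of the $L$-operators survive. Hence $C$ acts on each space $B(L(\la),L(\mu);W)$ by a nonzero scalar. Now apply (\ref{kz1}) to the first relation of (\ref{inv}). \qed

\noindent{\it Proof of Theorem \ref{face}.} Fix $\la,\la'\in\cA$, and let $z_2/z_1$ be generic. Apply Proposition \ref{fact} and Theorem \ref{adm} to $V_{z_1}$ and $W_{z_2}$. They show that the products $\Phi_a(z_1)\Psi_b(z_2)$, taken over the two-step paths, form a basis of $B(L(\la),L(\la');V_{z_1}\otimes W_{z_2})$. The same is true in the opposite order.

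The intertwiner $\check R_{V,W}$ maps the first space to the second. This defines $\bf W$, which is meromorphic by Proposition \ref{anal}. The relation ${\bf W}_{W,V}(1/x){\bf W}_{V,W}(x)=1$ follows from the same relation for $\check R$.

Triple products are meromorphic by Proposition \ref{anal}. They are linearly independent at generic points, by two applications of Proposition \ref{fact}. Relation (\ref{exch}) holds for their first two factors, as we see by expanding at $z_3=0$. It holds for their last two factors, as we see by expanding at $z_1=\infty$. Reversing a triple product in the two possible ways turns the Yang--Baxter equation for $\check R$ into the face equation for $\bf W$.

For the last assertion, put $x=z_2/z_1$ and write
\[ c_{V,W}(x)=f(x)\check R_{V,W}(x),\qquad c_{W,V}(1/x)=g(x)\check R_{V,W}(x)^{-1}. \]
Apply (\ref{kz1}) to $\Phi_a\Psi_b$, then use (\ref{exch}) at $px$, and then apply (\ref{kz2}) to $\Psi_{b'}\Phi_{a'}$. If $C\Psi_b=C_b\Psi_b$, the result is
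\[ {\bf W}_{ab}^{b'a'}(x)=f(px)g(x)\,\frac{C_b}{C_{b'}}\,{\bf W}_{ab}^{b'a'}(px). \]
So the ratio of two nonzero weights is meromorphic on $\C^\times$ and is multiplied by a constant under $x\mapsto px$. Such a function is a quotient of theta functions. \qed

\noindent{\it Proof of Corollary \ref{Cn}.} Here $\kappa=2n+1$. Write $y=\bar\la+\bar\rho$ in the orthonormal basis $\epsilon_1,\dots,\epsilon_n$, so that $\bar\rho=(n,\dots,1)$.

If $X$ is the weight lattice, admissibility means that $y_1>\dots>y_n>0$ and $y_1+y_2<2n+1$. Thus $\bar\la$ is $0$ or $\epsilon_1$, and $\cA=\{\mu_1,\mu_2\}$. If $X=(\Z+\frac12)^n$, admissibility means that $n+\frac12>y_1>\dots>y_{n-1}>|y_n|$. Thus $\cA=\{\mu_3,\mu_4\}$.

The highest-to-highest matrix element gives $\dim B(L(\la),L(\mu);V)\le\dim V_{\bar\la-\bar\mu}$. The weights of $V$ have multiplicity one, and $0$ is not among them. Since $T_VL(\mu_i)\ne0$ by Proposition \ref{crit} and Theorem \ref{adm}, we conclude that $T_VL(\mu_i)\cong L(\sigma\mu_i)$.

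The module $V^{\otimes N}$ is non-resonant. By Proposition \ref{fact} and induction, $T_{V^{\otimes N}}L(\mu_i)\cong L(\sigma^N\mu_i)$, and its inclusion is the iterated product of the vertex operators. The remaining statements follow from Theorems \ref{adm} and \ref{face}. \qed

\end{document}
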